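\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\title{Lower Bounds on Tree Covers\\ with Optimal Dependence on the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree cover of size $k$ for an $n$-point metric consists of $k$ dominating trees such that each distance is approximated well by one of them. Chen, Tan, and Xu proved that the stretch can be $\Omega_k(n^{1/2^{k-1}})$, using a grid-like graph of dimension $2^{k-1}$. The bound was later raised to $\Omega_k(n^{1/(k-1)^2})$, on an instance of dimension $(k-1)^2$.

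We show that the ordinary grid forces polynomial stretch as soon as its dimension $d$ is linear in $k$, and we determine how the exponent depends on $d$. For $256k\le d\le k^2/\log^2k$, the best stretch that $k$ trees can guarantee on $n$ points of $\R^d$ is $n^{2^{-\Theta(k^2/d)}}$. In particular, the bound of Chen, Tan, and Xu already holds in Euclidean space of dimension $O(k)$, and in that dimension an exponentially small exponent is the truth.

The lower bound combines the Hex theorem with an entropy argument that runs over many distance scales.
\end{abstract}

\section{Introduction}

Let $(X,d_X)$ be a metric space with $n$ points. A family $T_1,\ldots,T_k$ of edge-weighted trees on $X$ is an \emph{$(\alpha,k)$-tree cover} if, for all $x,y\in X$,
\begin{itemize}
\item $\dist_{T_i}(x,y)\ge d_X(x,y)$ for every $i$; and
\item $\dist_{T_i}(x,y)\le\alpha\cdot d_X(x,y)$ for some $i$.
\end{itemize}
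We call $k$ the \emph{size} and $\alpha$ the \emph{stretch} of the cover.

For unrestricted metrics and fixed $k$, the trade-off is now well understood. A single tree needs stretch $\Omega(n)$ on the cycle \cite{RR}. Bartal, Fandina, and Neiman \cite{BFN} achieved stretch $\tilde O(n^{1/k})$ with $k$ trees. Chen, Tan, and Xu \cite{CTX} proved the first polynomial lower bound for all $k$, namely $\Omega_k(n^{1/2^{k-1}})$. Chen, Huang, Tan, and Xu \cite{CHTX} improved it to $\Omega_k(n^{1/(k-1)^2})$ for $k\ge3$. Petruschka, Petruschka, and Tzalik \cite{PPT} then achieved stretch $n^{O(1/k^2)}\log n$.

Both lower bounds need high-dimensional instances. The authors of \cite{CTX} first consider a $k$-dimensional cyclic grid, explain why their argument fails on it, and move to dimension $2^{k-1}$. The instance of \cite{CHTX} has dimension $(k-1)^2$. At the other end, $d+O(1)$ trees give bounded stretch in $\R^d$ \cite{Chan}, and two trees suffice in the plane \cite{CTX,BKT}. Very recently, bounded stretch in $\R^d$ was shown to require at least $d$ trees (\cite{EucA}; see also \cite{EucB}). So, as $d$ grows from about $k$ to about $k^2$, the stretch of $k$ trees grows from a constant to $n^{\Theta(1/k^2)}$. To our knowledge, the rate of this growth was not known.

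\subsection{Our result}

Our main theorem strengthens the lower bound of \cite{CTX} by proving it for a plain grid of exponentially smaller dimension.

\begin{theorem}\label{thm:main}
Let $256k\le d\le k^2$. Every size-$k$ tree cover of the grid $\{0,\ldots,N\}^d\subset\R^d$, which has $n=(N+1)^d$ points, has stretch $\Omega_d(n^{1/D})$, where
\[
D=2^{O(k^2/d)}\cdot k^{O(\log(2k^2/d))}.
\]
\end{theorem}

If $d=Ck$ for a large constant $C$, and $k$ is large, then $D\le 2^{k-1}$. If $d=\delta k^2$ for any fixed $\delta>0$, then $D$ is polynomial in $k$. The factor $2^{O(k^2/d)}$ is necessary, whichever point set replaces the grid.

\begin{theorem}\label{thm:upper}
Let $k\le d$. Every set of $n$ points in $\R^d$ has a size-$k$ tree cover with stretch $O_d(n^{1/D'})$, where $D'=\Omega\big(2^{\Omega(k^2/d)}/d^2\big)$.
\end{theorem}

Let $\chi(k,d)$ be the infimum of the numbers $\chi$ such that all $n$-point subsets of $\R^d$ have size-$k$ tree covers with stretch $O_{k,d}(n^\chi)$. When $k^2/d\ge\log^2k$, the exponential factors dominate in both theorems, and we obtain the following.

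\begin{corollary}
For large $k$ and $256k\le d\le k^2/\log^2k$, we have $\chi(k,d)=2^{-\Theta(k^2/d)}$.
\end{corollary}

We do not improve the exponent $1/(k-1)^2$ for unrestricted metrics, and two ranges of $d$ are not settled here. For $k<d<256k$ we prove only the upper bound. For $k^2/\log^2k<d\le k^2$, Theorem~\ref{thm:main} and \cite{PPT} give $k^{-O(\log\log k)}\le\chi(k,d)\le O(k^{-2})$.

All norms on $\R^d$ are equivalent up to a factor depending on $d$. We therefore use the $\ell_\infty$ norm throughout, and write it as $\|\cdot\|$.

\section{Technical Overview}

This section is informal, and the proofs do not depend on it.

\subsection*{One scale: why dimension $k^2$ appears}

At each scale, a tree yields two partitions of the grid into blocks of bounded diameter. Two nearby points must share a block. If, near every point, some block carried more than a $w$ fraction of the local mass, we could color the grid with $O(k/w)$ colors so that all monochromatic components are small. The Hex theorem forbids such a coloring with $d$ colors. Hence, somewhere, there is a distribution on nearby points in which every block has mass $O(k/d)$.

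Two independent samples from this distribution share $O(k^2/d)$ blocks in expectation. When $d\gg k^2$, some pair shares none, which is a contradiction. This sampling argument is due to \cite{CHTX}. In lower dimension it leaves about $\lambda=k^2/d$ shared blocks.

\subsection*{Many scales: halving the number of trees}

We sort the blocks into $O(\lambda)$ groups, and condition the random pair on the set of groups in which it shares a block. There are $2^{O(\lambda)}$ outcomes, and a typical outcome rules out most groups. The conditioned pair then behaves as if there were half as many trees. Different outcomes can be treated at different scales with the \emph{same} colors. This costs a factor $2^{O(\lambda)}$ in the number of scales, but no dimension. We repeat with $\lambda/2,\lambda/4,\ldots$

The difficulty is that the two points are no longer independent after conditioning. They could share even very light blocks at a finer scale. We handle this by giving each point a \emph{type}, through which all the dependence passes. A type has bounded entropy, so there is a long range of scales in which finer blocks reveal almost nothing new about it. This step is in the spirit of the entropy decrement argument \cite{Tao}. In such a range, the square root of the probability of sharing a block is almost additive. The sum of these square roots takes the place of the number of trees.

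\subsection*{Why $2^{\lambda}$ scales are needed}

For the upper bound we prepare $O(d)$ hierarchical partitions, of which at most $d$ cut any given small ball. Each tree is assigned $O(d/k)$ of them, and each point chooses which one to follow in each tree. Two random choices coincide in $\Theta(\lambda)$ trees, so they fail at a given scale with probability $2^{-\Omega(\lambda)}$. This allows a union bound over $2^{\Omega(\lambda)}/\mathrm{poly}(d)$ scales.

\section{Preliminaries: Colorings, Scales, and the Hex Theorem}

In this section and the next, $X\subset\R^d$ is finite and $\beta>4d^25^d$ is an odd integer. The closed ball in $X$ is written $B(z,r)$. A \emph{level} is a nonnegative integer. An interval $[a,b]$ of levels has length $b-a$. A set is \emph{$r$-connected} if any two of its points are joined by a chain in the set with steps of length at most $r$. A \emph{mixture} on $Y\subseteq X$ is a probability vector $p$ indexed by $Y$.

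\begin{definition}[Coloring]
A set $Y\subseteq X$ is \emph{$m$-colorable on $[a,b]$} if it has a coloring with at most $m$ colors in which every monochromatic $\beta^a$-connected set has diameter at most $\beta^b$.
\end{definition}

Colorability passes to subsets and to larger intervals. If two sets are $m_1$- and $m_2$-colorable on the same interval, then their union is $(m_1+m_2)$-colorable on it.

The whole of $X$ is $(d+1)$-colorable on $[a,a+1]$. To see this, put $r=\beta^a$, and tile $\R^d$ by cubes of side $3(d+1)r$, shifted by $3hr(1,\ldots,1)$ for $h=0,\ldots,d$. Each coordinate of a point is within $r$ of a wall for at most one shift. Color the point by a shift for which it is more than $r$ away from all walls. The only topological fact we use says that a large grid needs all $d+1$ colors.

\begin{theorem}[Hex theorem \cite{Gale}]\label{thm:hex}
In every coloring of $\{0,\ldots,N\}^d$ with $d$ colors, some monochromatic $1$-connected set meets two opposite facets.
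\end{theorem}

The next lemma is a quantitative form of the finite union theorem of metric dimension theory (see, e.g., \cite{LS}).

\begin{lemma}\label{lem:union}
If $Y_1,\ldots,Y_r$ are $m$-colorable on pairwise disjoint subintervals of $[a,b-1]$, then their union is $m$-colorable on $[a,b]$.
\end{lemma}

\begin{proof}
We may assume that the sets are disjoint and that their intervals $[a_i,b_i]$ are in increasing order. Use the given colorings with a common palette. We show by induction that a monochromatic chain in $Y_1\cup\dots\cup Y_i$ with steps at most $\beta^a$ has diameter at most $2\beta^{b_i}$. This is clear for $i=1$. For $i>1$, each segment of the chain outside $Y_i$ has diameter at most $2\beta^{b_{i-1}}$. So consecutive visits to $Y_i$ are at distance at most $4\beta^{b_{i-1}}\le\beta^{a_i}$. The diameter of the chain is then at most $\beta^{b_i}+6\beta^{b_{i-1}}\le2\beta^{b_i}$.
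\end{proof}

We now use this lemma to pass to pieces on which a given potential is almost constant. Let $F(p,i)\in[0,H]$ be defined for mixtures $p$ on $Y$ and levels $i\in[a,b]$. Assume that $F$ is continuous in $p$ and nondecreasing in $i$. Fix $\eta>0$.

\begin{definition}[Stable piece]
A \emph{stable piece} of length $\ell$ consists of a nonempty set $Z\subseteq Y$, an interval $[a',b']\subseteq[a+1,b]$ of length $\ell$, and a mixture $p_z$ on $Y\cap B(z,\beta^{a'-1})$ for each $z\in Z$. We require that
\[
F(p,b')\le F(p_z,a')+\eta
\]
for every $z\in Z$ and every convex combination $p$ of the mixtures $p_y$, $y\in Z$.
\end{definition}

\begin{lemma}\label{lem:local}
Let $b-a\ge\lceil H/\eta\rceil(d+1)(\ell+4)$. If every stable piece of length $\ell$ is $m$-colorable on its interval, then $Y$ is $m$-colorable on $[a,b]$.
\end{lemma}

\begin{proof}
Let $F^*(z,i)$ be the maximum of $F(p,i)$ over mixtures $p$ on $Y\cap B(z,\beta^i)$. It is nondecreasing in $i$. Take $\lceil H/\eta\rceil$ consecutive windows in $[a,b]$, each of length $(d+1)(\ell+4)$. Assign each $z\in Y$ to a window $[i_0,i_1]$ with $F^*(z,i_1)\le F^*(z,i_0)+\eta$, and let $p_z$ attain $F^*(z,i_0)$.

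Fix a window. Choose disjoint intervals $I_0,\ldots,I_d\subseteq[i_0+1,i_1-2]$ of length $\ell$, and color $X$ with colors $0,\ldots,d$ on $[i_1-2,i_1-1]$. Let $Y_h$ be the set of points of color $h$ assigned to this window, and let $Z$ be a $\beta^{i_1-2}$-connected component of $Y_h$. For $y,z\in Z$, the mixture $p_y$ is supported in $B(z,\beta^{i_1})$. Writing $I_h=[a',b']$, every convex combination $p$ of these mixtures therefore satisfies
\[
F(p,b')\le F^*(z,i_1)\le F(p_z,i_0)+\eta\le F(p_z,a')+\eta .
\]
So $Z$ is a stable piece, and it is $m$-colorable on $I_h$. Distinct components are more than $\beta^{a'}$ apart, so $Y_h$ is also $m$-colorable on $I_h$. Apply Lemma~\ref{lem:union} to the sets $Y_h$ of all windows.
\end{proof}

Entropy $\mathrm H$ and mutual information $\mathrm I$ are measured with natural logarithms. Pinsker's inequality states that $\|P-Q\|_1^2\le2\,\mathrm{KL}(P\,\|\,Q)$. We write $x_+=\max(x,0)$.

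\section{Proof of Theorem \ref{thm:main}}

We show that a cover with small stretch would give a $d$-coloring of the grid that violates Theorem~\ref{thm:hex}. Colorings are also used in \cite{EucA}, where the trees are removed one at a time.

\subsection{The Hard Instance and Its Blocks}

Let $X=\{0,\ldots,N\}^d$, and suppose that $X$ has an $(\alpha,k)$-tree cover. Let $\beta$ be the least odd integer larger than $\max(4\alpha,4d^25^d)$. We use the levels $0,\ldots,\ell_0$, where $\ell_0$ depends only on $k$ and $d$ and is fixed in Lemma~\ref{lem:main}. Put $K=2k$.

\begin{lemma}\label{lem:blocks}
There are partitions $\mathcal P_{t,i}$ of $X$, for $t\in[K]$ and $0\le i\le\ell_0$, with the following properties. The partition $\mathcal P_{t,i}$ refines $\mathcal P_{t,i+1}$, and its parts have diameter at most $\beta^i$. If $\|x-y\|\le\beta^{i-1}$, then $x$ and $y$ lie in the same part of $\mathcal P_{t,i}$ for some $t$.
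\end{lemma}

\begin{proof}
Root a tree of the cover, and let $h(x)$ be the weighted depth of $x$. Put $\Delta_i=\beta^i/2$. For each offset $o\in\{0,\Delta_{\ell_0}/2\}$, delete the edges whose ends have different values of $\lfloor(h-o)/\Delta_i\rfloor$, and take the components. These partitions are nested. Their parts have diameter less than $2\Delta_i$ in the tree, and hence in $X$.

Since $\beta$ is odd, the two offsets differ by $\Delta_i/2$ modulo $\Delta_i$. So a tree path of length less than $\Delta_i/2$ survives for at least one offset. If $\|x-y\|\le\beta^{i-1}$, then in some tree the path from $x$ to $y$ has length at most $\alpha\beta^{i-1}<\Delta_i/2$.
\end{proof}

A \emph{block} of level $i$ is a pair $c=(t,C)$ with $C\in\mathcal P_{t,i}$. We identify it with $C$ when speaking of its points. Ancestors and descendants of a block have the same index $t$. For $v:[K]\times X\to\R_{\ge0}$, put $v(c)=\sum_{x\in C}v(t,x)$.

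\subsection{Systems of Random Pairs}

Set $w=4K/d\le1/32$, and for $j\ge0$ set
\[
S_j=K2^{-j},\qquad \lambda_j=wS_j,\qquad \eps_j=\frac{2^{-2100\lambda_j}}{256},\qquad L_j=\frac{2K}{\eps_j},\qquad H_j=\sum_{i<j}K\ln\frac{4K^2}{\eps_i}.
\]
Let $J$ be the least $j$ with $\lambda_j\le1/2$. Since $\lambda_0=16k^2/d\le K$, we have $J=O(\log(2k^2/d))$ and $H_J=O(K^2)$.

\begin{definition}[System]
A \emph{system of rank $j$} for $Y\subseteq X$ on $[a,b]$ consists of:
\begin{itemize}
\item a set $\Omega$ of \emph{types} with $\ln|\Omega|\le H_j$, and a symmetric distribution $\pi$ on $\Omega^2$ with marginal $\mu$;
\item for each $z\in Y$ and $\sigma\in\Omega$, a measure $\kappa_z(\cdot|\sigma)$ on $B(z,\beta^a)$ of mass at most $1$;
\item for each $z\in Y$, a nonnegative function $v_z$ on $[K]\times B(z,\beta^a)$ of total weight at most $S_j$;
\item a marking of the level-$b$ blocks as \emph{live} or \emph{dead}, inherited by their descendants.
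\end{itemize}
For a mixture $p$ on $Y$, let $\kappa_p=\sum_zp(z)\kappa_z$ and $v_p=\sum_zp(z)v_z$. The \emph{random pair} of $p$ is obtained by drawing $(\sigma,\sigma')\sim\pi$, and then drawing $x\sim\kappa_p(\cdot|\sigma)$ and $y\sim\kappa_p(\cdot|\sigma')$ independently. Missing mass produces a symbol $\bot$, which lies in no block. For $f:\Omega\to\R_{\ge0}$, define
\[
\xi(f)=\min_{0\le g\le f}\Big(\sqrt{\pi(g\otimes g)}+L_j\,\mu(f-g)\Big),
\]
where $\pi(g\otimes g)=\mathbb E_\pi[g(\sigma)g(\sigma')]$ and $\mu(f)=\mathbb E_\mu f$. We require, for every mixture $p$:
\begin{itemize}
\item[(S1)] $\Pr[x=\bot]\le1/20$;
\item[(S2)] $x$ and $y$ share a dead block with probability at most $\eps_j$;
\item[(S3)] for each $i\in[a,b]$, the sum of $\big(\xi(\kappa_p(c|\cdot))-v_p(c)\big)_+$ over live blocks $c$ of level $i$ is at most $\eps_j$.
\end{itemize}
\end{definition}

A system restricts to subsets of $Y$ and to subintervals of $[a,b]$. We may also replace each $(\kappa_z,v_z)$ by $(\kappa_{p_z},v_{p_z})$ for mixtures $p_z$. The result is a system on $[a',b]$ whenever $a'\ge a$ and the new supports lie in $B(z,\beta^{a'})$. In particular, a stable piece inherits a system in this way. Every statement that held for all mixtures continues to hold.

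The function $\xi$ is a robust square root. It is positively homogeneous, and it satisfies
\begin{align}
|\xi(f)-\xi(f')|&\le L_j\,\mu(|f-f'|),\label{eq:lip}\\
\pi(f\otimes f)&\le\xi(f)^2+2\xi(f)/L_j\qquad\text{if } f\le1.\label{eq:sq}
\end{align}
Indeed, let $g$ be a minimizer for $f$. For \eqref{eq:lip}, use $\min(g,f')$ as a candidate for $f'$. For \eqref{eq:sq}, note that $\pi(f\otimes f)\le\pi(g\otimes g)+2\mu(f-g)$.

\subsection{Reduction to the Hex Theorem}

\begin{lemma}\label{lem:main}
There are integers $\ell_0,\ldots,\ell_J$, with $\ell_J=6$ and $\ell_j\le(d/\eps_j)^{O(1)}\ell_{j+1}$, for which the following holds. If $Y$ has a system of rank $j$ on an interval of length at least $\ell_j$, then $Y$ is $(4S_j/w)$-colorable on that interval.
\end{lemma}

We first deduce Theorem~\ref{thm:main}. The grid $X$ has a system of rank $0$ on $[0,\ell_0]$. Take a single type, let $\kappa_z$ be the unit mass at $z$, let $v_z$ put weight $1$ on each $(t,z)$, and mark all blocks live. Condition (S3) holds because $\xi(\kappa_p(c|\cdot))\le p(c)=v_p(c)$. As $4S_0/w=d$, the grid is $d$-colorable on $[0,\ell_0]$. Theorem~\ref{thm:hex} gives $N\le\beta^{\ell_0}$, and so $\alpha=\Omega_d(n^{1/(d\ell_0)})$. Finally, since $\sum_j\lambda_j\le2\lambda_0$ and $d\le k^2$,
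\[
d\ell_0\le 6d\prod_{j<J}(d/\eps_j)^{O(1)}=2^{O(\lambda_0)}d^{O(J)}=2^{O(k^2/d)}\,k^{O(\log(2k^2/d))}.
\]

\begin{proof}[Proof of Lemma \ref{lem:main}]
We use downward induction on $j$. Write $S,\lambda,\eps,L$ for the parameters of rank $j$, and $\eps',L'$ for those of rank $j+1$. Let the interval be $[a,b]$, and put $\theta=b-1$. Blocks of level $\theta$ are called \emph{top blocks}.

\paragraph{Step 1. Coloring the points near a block of large weight.}
Put $R=\beta^{a+1}$. Choose a maximal subset of $Y$ with pairwise distances larger than $R$. For $z\in Y$, let $p_z$ be the mixture on this subset with $p_z(y)$ proportional to $(2R-\|z-y\|)_+$. At most $5^d$ of these numbers are nonzero, and their sum is at least $R$. So $\|z-z'\|\le\beta^a$ implies $\|p_z-p_{z'}\|_1\le4\cdot5^d/\beta$, and hence
\begin{equation}\label{eq:slow}
|v_{p_z}(c)-v_{p_{z'}}(c)|\le4\cdot5^dK/\beta<w/(4d)\qquad\text{for every block }c.
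\end{equation}

Let $m=\lfloor2S/w\rfloor\le d$. Suppose that $v_{p_z}(c)>w$ for some top block $c$. List the $v_{p_z}$-weights of the top blocks in decreasing order, padded with zeros. The $(m+1)$-st weight is less than $w/2$. So, for some $r\le m$, the $r$-th and $(r+1)$-st weights differ by more than $w/(2d)$. Give $z$ such a color $r$.

By \eqref{eq:slow}, two points of color $r$ at distance at most $\beta^a$ have the same $r$ heaviest top blocks. A monochromatic $\beta^a$-connected set therefore lies within $2R+\beta^a\le\beta^{a+2}$ of a single top block. Its diameter is at most $\beta^\theta+2\beta^{a+2}\le\beta^b$.

It remains to color the set $Y'$ of the other points with $2S/w$ further colors. The mixtures $p_z$ give a system for $Y'$ on $[a+2,\theta]$, in which $v_p(c)\le w$ for all mixtures $p$ and top blocks $c$.

Let $\omega_p(c)$ be the probability that the random pair shares $c$. For a live top block, put $v=v_p(c)$ and $\delta=(\xi(\kappa_p(c|\cdot))-v)_+$. By \eqref{eq:sq},
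\[
\omega_p(c)\le(v+\delta)^2+2(v+\delta)/L\le v^2+2v/L+\delta,
\]
because $2w+\eps+2/L\le1$. Summing and using (S3), we get
\begin{equation}\label{eq:agree}
\sum_{c\text{ live top block}}\big(\omega_p(c)-v_p(c)^2\big)_+\le2S/L+\eps\le2\eps .
\end{equation}
Also $\sum_cv_p(c)^2\le wS=\lambda$.

Suppose now that $j=J$ and that $Y'$ contains a point $z$. The random pair of $z$ contains $\bot$ or shares a top block with probability at most $1/10+\lambda+3\eps<1$. So two points at distance at most $2\beta^{a+2}\le\beta^{\theta-1}$ share no top block. This contradicts Lemma~\ref{lem:blocks}. Hence $Y'$ is empty, which proves the base case.

From now on $j<J$, so $\lambda>1/2$ and $S\ge1$. Put $G=\lfloor1024\lambda\rfloor+1$ and $q=2^{-G}/10$. Then
\begin{equation}\label{eq:eps}
\eps/\eps'=L'/L=2^{-1050\lambda}\le q/4\le1/8 .
\end{equation}
We will apply Lemma~\ref{lem:local} twice, each time with $2S/w$ colors. The lengths of the pieces are specified at the end.

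\paragraph{Step 2. Reducing to a bounded number of top blocks.}
Put $\tau=\eps/(2K)$. Apply Lemma~\ref{lem:local} to $Y'$ with $\eta_1=\tau^2/4$ and
\[
F(p,i)=K^2-\sum_{c\text{ top}}v_p(c)^2 .
\]
It suffices to color a stable piece $Y''$, which we equip with its inherited system. Applying stability to the midpoint of two mixtures gives $\frac14\sum_c(v_z(c)-v_{z'}(c))^2\le\eta_1$. So $|v_z(c)-v_{z'}(c)|\le\tau$ for all $z,z'\in Y''$ and all top blocks $c$.

Fix $z_0\in Y''$. Call a top block \emph{heavy} if it is live and $v_{z_0}(c)>\tau$. There are at most $2K^2/\eps$ heavy blocks. For every mixture $p$ on $Y''$, heavy blocks have $v_p(c)\le2v_{z_0}(c)$, and the other live top blocks have $v_p(c)\le2\tau$. By (S2) and \eqref{eq:agree},
\begin{equation}\label{eq:light}
\Pr[x,y\text{ share a top block that is not heavy}]\le\eps+2\tau S+2\eps\le4\eps .
\end{equation}

The numbers $4v_{z_0}(c)^2$ are at most $1/256$ each, and their sum is at most $4\lambda$. So we can greedily split the heavy blocks into $G$ groups, some possibly empty, with sum at most $1/128$ in each group. By \eqref{eq:agree}, for every mixture and every group $h\in[G]$,
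\begin{equation}\label{eq:group}
\Pr[x,y\text{ share a block of group }h]\le1/128+2\eps\le1/64 .
\end{equation}

\paragraph{Step 3. Making finer blocks uninformative.}
For a mixture $p$ on $Y''$, draw $\sigma\sim\mu$ and $x\sim\kappa_p(\cdot|\sigma)$. The \emph{new type} $A$ consists of $\sigma$ and the set of heavy blocks containing $x$. If $x=\bot$, then $A=(\sigma,\bot)$. The set $\Omega'$ of new types has size at most $|\Omega|(4K^2/\eps)^K$, so $\ln|\Omega'|\le H_{j+1}$. Let $C_{t,i}$ be the part of $\mathcal P_{t,i}$ containing $x$, or $\bot$ if $x=\bot$. Define
\[
F(p,i)=\mathrm H(A)+\sum_{t\in[K]}\mathrm H(A\mid C_{t,i}).
\]
This function is continuous in $p$, nondecreasing in $i$, and at most $(K+1)H_{j+1}$. Apply Lemma~\ref{lem:local} to $Y''$ with
\[
\gamma=\frac{q\,\eps'^2}{8K^2},\qquad\eta_2=\frac{\gamma^2}8 .
\]
It suffices to color a stable piece $Z$ on its interval $[a',b']$. Again we use the inherited system.

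Let $p$ be a mixture on $Z$. Generate $(A,x)$ by first drawing $\mathbf z\sim p$ and then using $\kappa_{\mathbf z}$. Averaging the stability inequality over $\mathbf z$ gives
\[
\mathrm I(A;\mathbf z)+\sum_t\mathrm I\big(A;(\mathbf z,C_{t,a'})\mid C_{t,b'}\big)\le\eta_2 .
\]
All terms are nonnegative, so each is at most $\eta_2$. Let $P_z$ be the law of $(A,x)$ under $\kappa_z$, and let $\mu_z$ be the law of $A$. Taking $p$ uniform on two points and applying Pinsker's inequality to the first term, we get
\begin{equation}\label{eq:types}
\|\mu_z-\mu_{z'}\|_1\le\gamma\qquad(z,z'\in Z).
\end{equation}
For a block $c$ of level at most $b'$, let $\nu_c$ be the law of $A$ under $p$, conditioned on $x$ lying in the level-$b'$ ancestor of $c$. It is arbitrary if that event has probability zero. Pinsker's and Jensen's inequalities, applied to the other $K$ terms, give
\begin{equation}\label{eq:indep}
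\sum_zp(z)\sum_{c\text{ of level }a'}\big\|P_z(\cdot,c)-P_z(c)\,\nu_c\big\|_1\le K\gamma .
\end{equation}
Here $P_z(\cdot,c)$ is the measure $A\mapsto\sum_{x\in c}P_z(A,x)$, and $P_z(c)$ is its mass.

\paragraph{Step 4. Conditioning.}
Fix $z_1\in Z$ and put $\mu'=\mu_{z_1}$. Let $\pi'$ be the law of the two new types in the random pair of $z_1$. It is symmetric with marginal $\mu'$. Given the old types $(\sigma,\sigma')$, the new types are independent, with laws $\mu'(\cdot|\sigma)$ and $\mu'(\cdot|\sigma')$. For $z\in Z$ and $x\in X$, define
\[
\kappa'_z(x|A)=\frac{P_z(A,x)}{\max(\mu_z(A),\mu'(A))},
\]
with $0/0=0$. Since $\mu'(A)\kappa'_z(x|A)\le P_z(A,x)$, every $\sigma$ in the support of $\mu$ satisfies
\begin{equation}\label{eq:dom}
\sum_A\mu'(A|\sigma)\,\kappa'_z(x|A)\le\kappa_z(x|\sigma).
\end{equation}

For two new types, neither containing $\bot$, their \emph{pattern} is the set $E\subseteq[G]$ of groups in which they have a common heavy block. Let $q_E$ be the $\pi'$-probability of pattern $E$. Call $E$ \emph{usable} if $q_E\ge q$. By (S1), the usable patterns have total probability at least $1-1/10-2^Gq\ge1/2$.

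For a usable $E$, let $\pi_E$ be $\pi'$ conditioned on pattern $E$. It is symmetric, and its marginal $\mu_E$ is at most $\mu'/q$. Define $\xi_E$ from $\pi_E$ and $L'$. A block of level at most $b'$ is \emph{$E$-live} if it descends from a heavy block whose group is in $E$. For each $E$-live block $c$ of level $a'$, set
\[
v^E_z(c)=\xi_E(\kappa'_z(c|\cdot)).
\]
If this weight is nonzero, then $c$ meets $B(z,\beta^{a'})$, and we place the weight at a point of the intersection. This defines a function $v_z^E$.

We check that $(\Omega',\pi_E,\kappa',v^E)$, with the $E$-live blocks marked live, satisfies (S1)--(S3) for rank $j+1$ on $[a',b']$.

\emph{(S1).} No type in the support of $\mu_E$ contains $\bot$. So the missing mass at $z$ is at most
\[
q^{-1}\sum_A(\mu'(A)-\mu_z(A))_+\le\gamma/q\le1/20 .
\]

\emph{(S2).} Suppose that the new pair shares a block that is not $E$-live. Then it shares the top ancestor of that block. This ancestor is not heavy, because the pair has pattern $E$. By \eqref{eq:dom}, the law of the new pair on $X^2$ is at most $1/q$ times the law of the old pair. By \eqref{eq:light} and \eqref{eq:eps}, the probability is at most $4\eps/q\le\eps'$.

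\emph{(S3).} For a measure $u$ on $\Omega'$, put $\zeta(u)=\xi_E(u/\mu')$, ignoring types outside the support of $\mu'$. The function $\zeta$ is positively homogeneous. By \eqref{eq:lip}, it is $(L'/q)$-Lipschitz in $\ell_1$. For a block $c_0$ of level $a'$, let
\[
u_{z,c_0}(A)=\mu'(A)\kappa'_z(c_0|A),\qquad r_{z,c_0}=\|u_{z,c_0}-P_z(c_0)\nu_{c_0}\|_1 .
\]
By \eqref{eq:types}, $\sum_{c_0}\|u_{z,c_0}-P_z(\cdot,c_0)\|_1\le K\gamma$. With \eqref{eq:indep}, this gives $\sum_{z,c_0}p(z)r_{z,c_0}\le2K\gamma$.

Let $c$ be an $E$-live block of level $i\in[a',b']$. Its descendants $c_0$ of level $a'$ all have $\nu_{c_0}=\nu_c$. With sums over $z$ and these descendants,
\begin{align*}
\xi_E(\kappa'_p(c|\cdot))=\zeta\Big(\sum p(z)u_{z,c_0}\Big)
&\le\sum p(z)P_z(c_0)\,\zeta(\nu_c)+\frac{L'}q\sum p(z)r_{z,c_0}\\
&\le\sum p(z)\,\zeta(u_{z,c_0})+\frac{2L'}q\sum p(z)r_{z,c_0}.
\end{align*}
The first sum on the last line is $v^E_p(c)$. The errors, added over all $c$, total at most $4K\gamma L'/q=\eps'$.

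\paragraph{Step 5. The total weight halves.}
We claim that for each $z\in Z$ there is a usable $E$ such that $v_z^E$ has total weight $|v^E_z|\le S/2$.

Let $c$ be a block of level $a'$ that descends from a heavy block in group $h$. Put $f=\kappa_z(c|\cdot)$, and let $g$ attain $\xi(f)$. Put $f'=\kappa'_z(c|\cdot)$ and $g'(A)=f'(A)g(\sigma)/f(\sigma)$, where $\sigma$ is the old type recorded in $A$. Then $0\le g'\le f'$. By \eqref{eq:dom},
\[
\pi'(g'\otimes g')\le\pi(g\otimes g),\qquad\mu'(f'-g')\le\mu(f-g).
\]
By \eqref{eq:group}, $\sum_{E\ni h}q_E\le1/64$. Summing over usable patterns, and using Cauchy--Schwarz and \eqref{eq:eps}, we obtain
\begin{align*}
\sum_{E\ni h}q_E\,\xi_E(f')&\le\sum_{E\ni h}q_E\sqrt{\pi_E(g'\otimes g')}+L'\mu'(f'-g')\\
&\le\frac18\sqrt{\pi(g\otimes g)}+\frac L8\,\mu(f-g)=\frac{\xi(f)}8 .
\end{align*}
All these blocks $c$ are live in the old system. Summing over them and using the old (S3) gives $\sum_Eq_E|v^E_z|\le(S+\eps)/8\le S/4$. The usable patterns have total probability at least $1/2$, so the claim follows.

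Thus $Z$ is a union of at most $2^G$ sets, each with a system of rank $j+1$ on $[a',b']$. Take $b'-a'=\ell'':=2^G(\ell_{j+1}+1)$. Give these sets disjoint subintervals of $[a',b'-1]$ of length $\ell_{j+1}$. By induction, each set is $(2S/w)$-colorable on its subinterval. By Lemma~\ref{lem:union}, $Z$ is $(2S/w)$-colorable on $[a',b']$, as required.

Finally, the two applications of Lemma~\ref{lem:local} are valid if the pieces in Step 2 have length $\ell'$, where
\[
\ell'=\Big\lceil\frac{(K+1)H_{j+1}}{\eta_2}\Big\rceil(d+1)(\ell''+4),\qquad
\ell_j=3+\Big\lceil\frac{K^2}{\eta_1}\Big\rceil(d+1)(\ell'+4).
\]
We have $K\le d$ and $H_{j+1}=O(K^2)$. Each of $2^G$, $1/q$, and $1/\eps'$ is at most $1/\eps$. Hence $\ell_j\le(d/\eps)^{O(1)}\ell_{j+1}$.
\end{proof}

\section{A Matching Upper Bound}

In this section we prove Theorem~\ref{thm:upper}. The partitions below are a data-dependent version of Chan's shifted quadtrees \cite{Chan}. Cuts are charged to volume growth, as in metric Ramsey theory \cite{MN}. Letting each point choose its own base hierarchy in each tree is an idea from \cite{PPT}; our rule for choosing is different.

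Put
\[
Q=\lceil100d/k\rceil,\qquad M=kQ\le101d,\qquad s=\Big\lfloor\frac{e^{k^2/(3232d)}}{31d^2}\Big\rfloor,\qquad\Lambda=2ds+1 .
\]
If $s=0$, the stretch $O(n)$ of a minimum spanning tree suffices. So assume $s\ge1$. Then
\begin{equation}\label{eq:param}
M\Lambda^2<e^{k^2/(1616d)}\le e^{k/1616},
\end{equation}
and in particular $k>1616$. We achieve stretch $8\beta^2$, where now $\beta=\max(n^{2/s},400(M+1)^2)$. Scale $X$ so that its minimum distance is $1$, and choose an integer $I$ with $\beta^{I-1}\ge\mathrm{diam}(X)$.

\subsection{Construction of the Partitions}

The $M$ pairs $(t,u)\in[k]\times[Q]$ are called \emph{owners}. On each coordinate axis we place \emph{cuts}, each with a level and an owner. We process the levels $i=I,\ldots,0$, and maintain that cuts of level at least $i$ are at least $5\beta^{i-1}$ apart.

At level $i$, tile the axis by half-open intervals of length $\beta^i$, and split each tile into $M+1$ equal parts. A tile contains at most one earlier cut, so each owner can take its own part containing no earlier cut. This part contains at least $\sqrt\beta$ disjoint half-open intervals of length $10\beta^{i-1}$. The owner selects the one onto which the fewest points of $X$ project, and places a cut at its center. This maintains the invariant.

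The cuts of one owner of level at least $i$, on all axes, divide $\R^d$ into half-open \emph{level-$i$ boxes}. These are nested and have diameter at most $2\beta^i$. For $r\in\{1,2\}$, let $U_r(x,i)$ be the set of owners having a cut of level at least $i$ within $r\beta^{i-1}$ of the corresponding coordinate of $x$.

\begin{lemma}\label{lem:lists}
For $x\in X$ and $r\in\{1,2\}$, each set $U_r(x,i)$ has size at most $d$. As $i$ varies, at most $\Lambda$ distinct sets occur.
\end{lemma}

\begin{proof}
By the invariant, each axis contributes at most one cut. Fix an axis, and let $V(\rho)$ count the points of $X$ whose projection is within $\rho$ of that of $x$. Call a cut of level $i$ \emph{close} if it is within $2\beta^{i-1}$ of the projection of $x$. If a close cut of level $i$ exists, its selection rule gives $V(\beta^{i-1})\le V(\beta^i)/\sqrt\beta$. So each axis has at most $2\log_\beta n\le s$ close cuts.

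Only close cuts contribute to the sets $U_r(x,i)$, and each contributes for an interval of values of $i$. Hence the set changes at most $2ds$ times.
\end{proof}

\subsection{Choosing the Owners}

A \emph{seed} is a word $\sigma\in([Q]\cup\{*\})^k$. It \emph{names} the owners $(t,\sigma_t)$ with $\sigma_t\ne*$. A set $U$ of owners \emph{spoils} the seed if it contains at least $k/16$ owners named by the seed.

\begin{lemma}\label{lem:seeds}
There are $M\Lambda$ seeds with the following properties.
\begin{itemize}
\item[(a)] For any two distinct seeds $\sigma,\sigma'$, at least $k/8$ indices $t$ have $\sigma_t\ne*$ and $\sigma'_t=*$.
\item[(b)] Every set of at most $d$ owners spoils fewer than $M$ seeds.
\end{itemize}
\end{lemma}

\begin{proof}
Choose all letters independently, equal to $*$ with probability $1/2$ and otherwise uniform in $[Q]$. By Hoeffding's inequality, (a) fails for a given ordered pair with probability at most $e^{-k/32}$. A set of at most $d$ owners contains at most $d/(2Q)\le k/200$ of the owners named by a seed in expectation. By the Chernoff bound, it spoils the seed with probability at most $(16e/200)^{k/16}\le e^{-k/16}$. The total failure probability is at most
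\[
(M\Lambda)^2e^{-k/32}+2^M\big(M\Lambda e^{-k/16}\big)^M,
\]
which is less than $1$ by \eqref{eq:param}.
\end{proof}

Each point $y$ takes a seed that is spoiled by none of the sets $U_2(y,i)$. Such a seed exists by Lemmas~\ref{lem:lists} and~\ref{lem:seeds}(b). The point then replaces the stars of its seed by elements of $[Q]$, obtaining a word $\phi(y)\in[Q]^k$ with the following property.
\begin{itemize}
\item[(P)] For every seed $\sigma$ and every level $i$ such that $U_1(y,i)$ does not spoil $\sigma$, some owner outside $U_1(y,i)$ is named by both $\sigma$ and $\phi(y)$.
\end{itemize}
To see that this is possible, fill the stars uniformly at random. For the seed of $y$ itself, (P) always holds, since this seed names at least $k/8$ owners. For any other seed $\sigma$ not spoiled by $U_1(y,i)$, there are more than $k/16$ star positions of $y$ at which $\sigma$ names an owner outside $U_1(y,i)$. All of them are missed with probability at most $e^{-k/(16Q)}\le e^{-k^2/(1616d)}$. There are at most $M\Lambda^2$ constraints, so by \eqref{eq:param} some filling satisfies all of them.

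We now build $T_t$. For $i\le I$, put two points in the same level-$i$ cluster if they have the same letter $u=\phi_t$ and lie in the same level-$i$ box of the owner $(t,u)$. At level $I+1$, all of $X$ is one cluster. These clusters are nested and have diameter at most $2\beta^i$.

Fix an order on $X$, and represent each cluster by its first point. Join every point, except the first point of $X$, to the representative of the smallest cluster that contains it and is not represented by it. Give each edge its length in $X$. The resulting tree $T_t$ is dominating. Two points in one level-$i$ cluster are at tree distance at most $2\sum_{i'\le i}2\beta^{i'}\le8\beta^i$.

Finally, let $x\ne y$, and let $i\ge1$ be least with $\|x-y\|\le\beta^{i-1}$. Then $U_1(y,i)\subseteq U_2(x,i)$, so $U_1(y,i)$ does not spoil the seed of $x$. By (P), the words $\phi(x)$ and $\phi(y)$ name a common owner $(t,u)\notin U_1(y,i)$. No cut of this owner of level at least $i$ separates $x$ from $y$. Hence
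\[
\dist_{T_t}(x,y)\le8\beta^i\le8\beta^2\|x-y\| .
\]
The stretch is $O_d(n^{4/s})$, which proves Theorem~\ref{thm:upper}.

\end{document}
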